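\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\V}{H^s_0(\overline{\Omega})}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathds 1}
\newcommand{\scal}[2]{\left\langle #1,\,#2\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{An elementary proof of level set convergence\\ in fractional Laplacian regularization\footnotetext{2020 Mathematics Subject Classification: 35R11, 35B50, 47A52, 68U10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
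\maketitle

\begin{abstract}
Fractional Sobolev seminorms are used in imaging as quadratic regularizers that are mild on edges. Iglesias and Mercier studied this effect through the boundaries of level sets, which converge in Hausdorff distance as the noise and the regularization parameter vanish. We give a short and self-contained proof of their theorems, for denoising as well as for linear inverse problems. It rests on one maximum principle, which for denoising is applied to the difference between the minimizer and a smooth cutoff function. Special barriers, regularity theory and the Sobolev inequality are not needed. For indicatrix data the proof gives convergence at every intermediate level with rate $\alpha^{1/2s}$, where $\alpha$ is the regularization parameter and $s\in(0,1)$ the order. For inverse problems it removes the assumptions of compactness, density estimates and absence of flat parts.
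\end{abstract}

\section{Introduction}
We consider the recovery of a function on a bounded set $\Omega\subset\R^d$ from measurements $f+n$, with ideal part $f$ and noise $n$, by solving
\begin{equation}\label{eq:min}
\min_u\ \|Au-f-n\|_{\Hm}^2+\alpha|u|^2_{H^s}.
\end{equation}
Here $A$ is a linear operator with values in a Hilbert space $\Hm$, and $|\cdot|_{H^s}$ is the Gagliardo seminorm of order $s\in(0,1)$. Models of this kind were proposed in \cite{AntBar17,AntDiKha20} as a linear alternative to total variation regularization. Error estimates in norm are available for them (see \cite{MukPan26} for a recent account), but a small error in an integral norm does not prevent small spurious objects from appearing far from the true ones. Hausdorff convergence of the boundaries of level sets does.

For the total variation, such convergence was obtained in \cite{ChaDuvPeyPoo17,IglMerSch18,IglMer21}. The fractional case is due to Iglesias and Mercier \cite{IglMer22}, whose proof is the only one we know of. Their main result \cite[Thm.~1]{IglMer22} concerns denoising of the indicatrix of a Lipschitz set $D$ compactly contained in $\Omega$. It states that if $\alpha\to0$ and $\|n\|_{L^q}/\alpha\to0$ for some $q>d/2s$, then the minimizers satisfy $\partial\{u_{\alpha,n}>\theta\}\to\partial D$ for almost every $\theta\in(0,1)$. They rescale the problem and compare with the barriers of Savin and Valdinoci \cite{SavVal11,SavVal14} three times: outside $D$, inside $D$, and for an auxiliary problem that measures the influence of $\partial\Omega$. This is combined with an $L^\infty$ bound for the noise, interior and boundary H\"older regularity, and convergence of the level sets in measure.

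Our observation is that a barrier adapted to the equation is unnecessary. A smooth cutoff at scale $r$ has fractional Laplacian of size at most $Cr^{-2s}$. Since the denoising equation has a term of order zero, adding the constant $C\alpha r^{-2s}$ turns the cutoff into a supersolution. It is one on all of $\R^d$, so $\partial\Omega$ requires no attention, and the noise can be left on the right hand side of the same comparison. The outcome is a pointwise bound (Proposition \ref{prop:point}) from which both halves of the Hausdorff distance can be read off (Theorem \ref{thm:main}). The complete proof consists of these two statements and Lemmas \ref{lem:max} and \ref{lem:cutoff}, and it also improves the rate of \cite[Thm.~2]{IglMer22}. The same maximum principle then gives the result on inverse problems \cite[Thm.~3]{IglMer22} under fewer assumptions (Theorem \ref{thm:inverse}).

The individual tools are classical, and only their use for this problem is our contribution. Lemma \ref{lem:max} is a version of Stampacchia's estimate \cite{Sta65}, as is \cite[Prop.~2]{IglMer22}. We prove it with the truncation between two levels familiar from symmetrization (see \cite{FerVol21} for fractional equations) and the kernel bound of \cite[Lem.~A.1]{SavVal14}. A plain cutoff serves as a nonlocal barrier in \cite[Lem.~5.1]{Ros16}, and majorizing the data by a smooth function centered at the point of interest is the idea behind Korovkin's theorem on positive operators. Everything we need from these sources is proved below.

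\subsection{Notation and conventions}
Throughout, $\Omega\subset\R^d$ is nonempty, open and bounded, with no assumption on its boundary, and functions on $\Omega$ are extended by zero. We fix $s\in(0,1)$ and $q\in[1,\infty]$ with $q>d/2s$, so that
\[\gamma:=\frac{2s}{d}-\frac1q>0.\]
We write $E^c$, $|E|$ and $\1_E$ for the complement, measure and indicatrix of $E\subset\R^d$, and
\[d_H(E,F):=\max\Big(\sup_{x\in E}d(x,F),\ \sup_{y\in F}d(y,E)\Big),\qquad d_H(\emptyset,\emptyset):=0.\]
Boundaries are taken in $\R^d$. Balls are open, so by connectedness a ball meets $\partial E$ if and only if it meets both $E$ and $E^c$.

The boundary of a level set depends on pointwise values. For minimizers, and for the exact solution in Section \ref{sec:inverse}, the value at $x\in\Omega$ means the upper limit of the averages over $B(x,\rho)$ as $\rho\to0$, and the value outside $\Omega$ is $0$. This gives the representative continuous in $\Omega$ whenever there is one, so our level sets are those of \cite{IglMer22}. With this choice, an upper or lower bound by a continuous function that holds almost everywhere holds at every point of $\Omega$.

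\section{Two estimates for the weak formulation}
We set
\[\scal{u}{h}_{H^s}:=\iint_{\R^d\times\R^d}\frac{(u(x)-u(y))(h(x)-h(y))}{|x-y|^{d+2s}}\dd x\dd y,\qquad |u|_{H^s}^2:=\scal{u}{u}_{H^s},\]
and note that adding a constant to $u$ changes neither quantity. The minimization in \eqref{eq:min} is over the space $\V$ of functions that have finite seminorm and vanish outside $\Omega$, and $A:L^p(\Omega)\to\Hm$ is bounded for some $p\in[1,2]$.

There is $c_0=c_0(d,s)>0$ such that, for all $x\in\R^d$ and $m>0$,
\begin{equation}\label{eq:kernel}
\int_{E^c}\frac{\dd y}{|x-y|^{d+2s}}\gs c_0\,m^{-2s/d}\qquad\text{whenever }|E|\ls m.
\end{equation}
Indeed, if $|B(x,\rho)|=2m$ then $|B(x,\rho)\setminus E|\gs m$, so the integral is at least $m\rho^{-d-2s}$. Taking $E=\Omega$ we find
\begin{equation}\label{eq:poincare}
|h|^2_{H^s}\gs c_0|\Omega|^{-2s/d}\|h\|^2_{L^2}\qquad\text{for all }h\in\V.
\end{equation}
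Hence $\V$ is a Hilbert space with inner product $\scal{\cdot}{\cdot}_{H^s}$. By the Riesz representation theorem, \eqref{eq:min} has a unique minimizer $u_{\alpha,n}$, characterized by
\begin{equation}\label{eq:EL}
\alpha\scal{u_{\alpha,n}}{h}_{H^s}=\scal{f+n-Au_{\alpha,n}}{Ah}_{\Hm}\qquad\text{for all }h\in\V.
\end{equation}

\subsection{A maximum principle with right hand side in \texorpdfstring{$L^q$}{Lq}}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $g\in L^q(\Omega)$, and let $w$ satisfy $|w|_{H^s}<\infty$ and $w\ls0$ on $\Omega^c$. Assume that
\[\scal{w}{h}_{H^s}\ls\int_\Omega gh\]
for every bounded nonnegative $h\in\V$ that vanishes on $\{w\ls0\}$. Then, with a constant $C_1=C_1(d,s,q)$,
\[w\ls C_1\,|\{w>0\}|^\gamma\,\|g\|_{L^q}\quad\text{a.e.}\]
\end{lemma}
\begin{proof}
Write $E_k:=\{w>k\}$ for $k\gs0$, and fix $G>\|g\|_{L^q}$. We may assume $|E_0|>0$. Suppose that $|E_k|\ls m$ for some $m>0$, and for $t>0$ use the test function
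\[h:=\min\big((w-k)^+,t\big).\]
It is admissible, being a Lipschitz function of $w$ that vanishes outside $E_k\subset\Omega$. It is also a nondecreasing function of $w$, so the product $(w(x)-w(y))(h(x)-h(y))$ is nonnegative. For $x\in E_{k+t}$ and $y\in E_k^c$ this product is at least $t^2$. Thus \eqref{eq:kernel} and H\"older's inequality give
\[c_0\,t^2\,|E_{k+t}|\,m^{-2s/d}\ls\scal{w}{h}_{H^s}\ls t\int_{E_k}|g|\ls t\,G\,m^{1-1/q}.\]
For $t=2Gm^\gamma/c_0$ this reads $|E_{k+t}|\ls m/2$. Start from $k=0$ and $m=|E_0|$, and repeat this halving. The measures tend to zero, while the levels increase to
\[\frac{2G}{c_0}\sum_{j=0}^\infty\big(2^{-j}|E_0|\big)^\gamma=:C_1|E_0|^\gamma G.\]
So $w\ls C_1|E_0|^\gamma G$ a.e., and we let $G$ decrease to $\|g\|_{L^q}$.
\end{proof}

\subsection{Rescaled cutoff functions}
Fix any smooth $\psi:\R^d\to[0,1]$ with $\psi(0)=0$ and $\psi=1$ outside $B(0,1)$.

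\begin{lemma}[Cutoff]\label{lem:cutoff}
There is $C_2=C_2(d,s)>0$ such that, for all $x_0\in\R^d$ and $r>0$, the function $\psi_r(x):=\psi((x-x_0)/r)$ has finite seminorm and
\[\big|\scal{\psi_r}{h}_{H^s}\big|\ls C_2\,r^{-2s}\,\|h\|_{L^1}\qquad\text{for all }h\in\V.\]
\end{lemma}
\begin{proof}
The seminorm is finite because $1-\psi_r$ is smooth and compactly supported. Restricting the double integral to $|x-y|>\delta$ and using the symmetry of the kernel,
\[\scal{\psi_r}{h}_{H^s}=\lim_{\delta\to0}\int_\Omega h(x)\int_{|z|>\delta}\frac{2\psi_r(x)-\psi_r(x+z)-\psi_r(x-z)}{|z|^{d+2s}}\dd z\dd x.\]
By Taylor's formula the numerator is at most $C\min(1,|z|^2/r^2)$ in absolute value, so the inner integral is bounded by $C_2r^{-2s}$.
\end{proof}

\section{Geometric convergence for denoising of piecewise constant data}\label{sec:denoising}
In this section $A$ is the identity of $\Hm=L^2(\Omega)$ and $n\in L^2(\Omega)\cap L^q(\Omega)$. We first show that the value of the minimizer at the center of a ball lies, up to a small error, between the extreme values of $f$ on that ball. The ball need not be contained in $\Omega$.

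\begin{prop}[Pointwise bound]\label{prop:point}
Let $f:\R^d\to\R$ be bounded, measurable and zero outside $\Omega$, and let $M:=\sup f-\inf f$. For every ball $B=B(x_0,r)$ we have
\begin{equation}\label{eq:point}
\inf_Bf-\eta\ls u_{\alpha,n}(x_0)\ls\sup_Bf+\eta,\qquad\text{where }\ \eta:=C_2M\frac{\alpha}{r^{2s}}+C_1|\Omega|^\gamma\frac{\|n\|_{L^q}}{\alpha}.
\end{equation}
\end{prop}
\begin{proof}
Write $u:=u_{\alpha,n}$. Outside $\Omega$ we have $u=f=0$, so we may assume $x_0\in\Omega$. Set
\[\beta:=C_2M\alpha r^{-2s},\qquad\varphi:=\sup_Bf+M\psi_r+\beta,\qquad w:=u-\varphi.\]
Then $\varphi\gs f+\beta$ on $\R^d$, because $\psi_r\gs0$ on $B$ and $\psi_r=1$ on $B^c$. In particular $w\ls0$ on $\Omega^c$. If $h$ is a test function as in Lemma \ref{lem:max}, then $u>\varphi\gs f+\beta$ wherever $h>0$. Therefore \eqref{eq:EL} and Lemma \ref{lem:cutoff} give
\begin{equation}\label{eq:sub}
\begin{aligned}
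\alpha\scal{w}{h}_{H^s}&=\int_\Omega(f+n-u)h-\alpha M\scal{\psi_r}{h}_{H^s}\\
&\ls\int_\Omega(f+\beta-u)h+\int_\Omega nh\ \ls\ \int_\Omega nh.
\end{aligned}
\end{equation}
By Lemma \ref{lem:max}, $u\ls\varphi+C_1|\Omega|^\gamma\|n\|_{L^q}/\alpha$ a.e. The right hand side is continuous and equals $\sup_Bf+\eta$ at $x_0$, which proves the upper bound. The lower bound follows by changing the signs of $u$, $f$ and $n$.
\end{proof}

We use only one property of bounded sets $D$ with Lipschitz boundary. There are $\kappa\gs1$ and $r_0>0$ such that for all $x\in\partial D$ and $0<r\ls r_0$ one can find
\begin{equation}\label{eq:balls}
y,y'\in B(x,\kappa r)\quad\text{with}\quad B(y,r)\subset D\quad\text{and}\quad B(y',r)\subset D^c.
\end{equation}
To see this, cover $\partial D$ by finitely many charts in which $D$ is the subgraph of an $L$-Lipschitz function, and take the points $x\mp(1+L)re_d$. The property is stable under bi-Lipschitz maps, so it also holds if Lipschitz boundaries are defined through bi-Lipschitz charts.

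\begin{theorem}\label{thm:main}
Let $D\subset\Omega$ have Lipschitz boundary, and let $u_{\alpha,n}$ be the minimizer in $\V$ of
\[u\mapsto\int_\Omega(u-\1_D-n)^2+\alpha|u|^2_{H^s}.\]
If $\alpha\to0$ and $\|n\|_{L^q}/\alpha\to0$, then for every $\theta\in(0,1)$
\[d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial D\big)\to0.\]
More precisely, with $\mu:=\min(\theta,1-\theta)$ we have
\begin{equation}\label{eq:rate}
d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial D\big)\ls C(D,s)\Big(\frac{\alpha}{\mu}\Big)^{1/2s}
\end{equation}
as soon as $\alpha$ and $\|n\|_{L^q}/\alpha$ are at most $c\mu$, where $c=c(\Omega,D,s,q)>0$.
\end{theorem}
\begin{proof}
Let $U:=\{u_{\alpha,n}>\theta\}$ and $r:=(3C_2\alpha/\mu)^{1/2s}$. For a suitable $c$ we have $r\ls r_0$, and each of the two terms of $\eta$ in \eqref{eq:point}, with $f=\1_D$, is at most $\mu/3$. Thus $\eta<\mu$, and Proposition \ref{prop:point} tells us that for all $y\in\R^d$
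\begin{equation}\label{eq:inout}
B(y,r)\subset D\ \Longrightarrow\ y\in U,\qquad\quad B(y,r)\subset D^c\ \Longrightarrow\ y\notin U.
\end{equation}
Hence $U$ and $D$ coincide on the open set $\{d(\cdot,\partial D)>r\}$. This set contains no boundary point of $D$, so it contains none of $U$. In other words, every point of $\partial U$ is within distance $r$ of $\partial D$. Conversely, let $x\in\partial D$. By \eqref{eq:balls} and \eqref{eq:inout} the ball $B(x,\kappa r)$ meets both $U$ and $U^c$, so it meets $\partial U$. Together, $d_H(\partial U,\partial D)\ls\kappa r$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Thm.~1]{IglMer22}, where the conclusion is for almost every $\theta$, the set $\Omega$ is Lipschitz and satisfies an exterior ball condition, and $D$ stays away from $\partial\Omega$. The proof in the arXiv version of that paper keeps the level sets out of a layer along $\partial\Omega$ by means of an inequality of the form $c\,\alpha^{1/s}>R\,\alpha^{1/2s}$, which fails for small $\alpha$. No such step occurs above, because \eqref{eq:inout} also applies to balls that cross $\partial\Omega$.
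\end{remark}

Data with several values, as in \cite[Cor.~1]{IglMer22}, need no further argument.

\begin{cor}
Let $f$ be as in Proposition \ref{prop:point} and take finitely many values. Let $\theta\in(0,\max f)$ be different from all of them, and assume that $D:=\{f>\theta\}$ has Lipschitz boundary. If $\alpha\to0$ and $\|n\|_{L^q}/\alpha\to0$, then $d_H(\partial\{u_{\alpha,n}>\theta\},\partial D)=O(\alpha^{1/2s})$.
\end{cor}
\begin{proof}
Let $\mu$ be the distance from $\theta$ to $f(\R^d)$ and $r:=(3C_2M\alpha/\mu)^{1/2s}$. Eventually $r\ls r_0$ and $\eta<\mu$, so \eqref{eq:inout} holds and we conclude as before.
\end{proof}

\subsection{Convergence rates and parameter choice}
For $s<1/2$, \cite[Thm.~2]{IglMer22} bounds the Hausdorff distance by $C\mu^{-\min(2/d,\,1/2s)}\alpha^{1/d}$ for small $\alpha$. This follows from \eqref{eq:rate}, since in that case $1/2s>1/d$, and for $\alpha\ls\mu$
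\[(\alpha/\mu)^{1/2s}\ls(\alpha/\mu)^{1/d}\ls\mu^{-\min(2/d,\,1/2s)}\alpha^{1/d}.\]
The exponent in \eqref{eq:rate} is larger and independent of the dimension. It is also valid for $s\gs1/2$, as we never used that $\1_D$ has finite seminorm.

\begin{remark}
For $q<\infty$ the parameter choice can be weakened by keeping the term discarded in \eqref{eq:sub}. Since $f+\beta-u\ls-w$, the truncations $h$ from the proof of Lemma \ref{lem:max} satisfy $0\ls\alpha\scal{w}{h}_{H^s}\ls\int(n-k)h$. Dividing by $t$ and letting $t\to0$ gives $k|\{w>k\}|^{1/q}\ls\|n\|_{L^q}$. If $n\neq0$, take $k=\alpha^{-d/(2sq)}\|n\|_{L^q}$. Then $|\{w>k\}|\ls\alpha^{d/2s}$, and Lemma \ref{lem:max} applied to $w-k$ yields $w\ls(1+C_1)k$. So the last term of $\eta$ may be replaced by $(1+C_1)\alpha^{-d/(2sq)}\|n\|_{L^q}$, and \eqref{eq:rate} holds eventually whenever $\alpha\to0$ and $\|n\|_{L^q}=o(\alpha^{d/(2sq)})$.
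\end{remark}

\section{Geometric convergence for inverse problems and continuous data}\label{sec:inverse}
We return to a general operator $A$ and prove the following result.

\begin{theorem}\label{thm:inverse}
Assume that $A^\ast$ is bounded from $\Hm$ to $L^q(\Omega)$. Let $f=Au^\dag$, where $u^\dag\in\V$ satisfies the source condition $A^\ast z\in\partial[\frac12|\cdot|_{H^s}^2](u^\dag)$ for some $z\in\Hm$, that is,
\begin{equation}\label{eq:source}
\scal{u^\dag}{h}_{H^s}=\scal{z}{Ah}_{\Hm}\qquad\text{for all }h\in\V.
\end{equation}
Let $\alpha\to0$ with $\|n\|_{\Hm}/\alpha$ bounded. Then for all $\theta\in\R$ and $\eps>0$ we eventually have
\begin{equation}\label{eq:incl}
\{u_{\alpha,n}>\theta\}\subset\{u^\dag\gs\theta-\eps\}\quad\text{and}\quad\{u_{\alpha,n}\ls\theta\}\subset\{u^\dag\ls\theta+\eps\}.
\end{equation}
Moreover, for all $\theta$ outside a countable set depending only on $u^\dag$,
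\[d_H\big(\partial\{u_{\alpha,n}>\theta\},\partial\{u^\dag>\theta\}\big)\to0.\]
\end{theorem}
\begin{proof}
Proposition \ref{prop:uniform} below shows that $u_{\alpha,n}\to u^\dag$ uniformly, which gives \eqref{eq:incl}. The last claim is then Lemma \ref{lem:levels}.
\end{proof}

\begin{remark}
This contains \cite[Thm.~3]{IglMer22}, since by \eqref{eq:incl} the two one-sided distances considered there are eventually zero. That theorem assumes in addition that $A^\ast$ is compact into $L^q$ and bounded into $L^\infty$, and that $u^\dag\gs0$. For the convergence of boundaries it also requires density estimates for the level sets of $u^\dag$ and a condition excluding flat parts.
\end{remark}

\subsection{Uniform convergence under the source condition}
We combine the usual energy estimate under a source condition (compare \cite{BurOsh04}) with the factor $|\{w>0\}|^\gamma$ in Lemma \ref{lem:max}.

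\begin{prop}\label{prop:uniform}
Under the assumptions of Theorem \ref{thm:inverse},
\[\sup_{\R^d}|u_{\alpha,n}-u^\dag|=O\big(\alpha^{\gamma/(1+2\gamma)}\big).\]
\end{prop}
\begin{proof}
Let $v:=u_{\alpha,n}-u^\dag$ and $e:=n-\alpha z$, so that $\|e\|_{\Hm}\ls C\alpha$. From \eqref{eq:EL} and \eqref{eq:source},
\begin{equation}\label{eq:error}
\alpha\scal{v}{h}_{H^s}=\scal{e-Av}{Ah}_{\Hm}\qquad\text{for all }h\in\V.
\end{equation}
The choice $h=v$ gives $\alpha|v|^2_{H^s}+\|Av\|^2_{\Hm}\ls\|e\|_{\Hm}\|Av\|_{\Hm}$. Hence $\|Av\|_{\Hm}\ls C\alpha$ and, by \eqref{eq:poincare}, $\|v\|_{L^2}^2\ls C\alpha$. In particular, \eqref{eq:error} says that $\scal{v}{h}_{H^s}=\int gh$ with $g:=A^\ast(e-Av)/\alpha$ bounded in $L^q(\Omega)$. For $\delta>0$, Lemma \ref{lem:max} applied to $\pm v-\delta$ and Chebyshev's inequality yield
\[|v|\ls\delta+C\,|\{|v|>\delta\}|^\gamma\ls\delta+C(\alpha/\delta^2)^\gamma\quad\text{a.e.},\]
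and we take $\delta=\alpha^{\gamma/(1+2\gamma)}$. Finally, $u^\dag$ is bounded by \eqref{eq:source} and Lemma \ref{lem:max}, and averaging over balls extends the estimate to every point.
\end{proof}

\subsection{Level sets of uniformly converging functions}
Passing from uniform convergence to convergence of level set boundaries, at levels that are not locally extremal, is a standard step in set estimation (see for example \cite{CueGonRod06}). We combine it with the classical argument showing that there are only countably many locally extremal levels. Continuity plays no role.

\begin{lemma}\label{lem:levels}
Let $v_j,v:\R^d\to\R$ be bounded and vanish outside $\Omega$, with $v_j\to v$ uniformly. Then $d_H(\partial\{v_j>\theta\},\partial\{v>\theta\})\to0$ for all $\theta$ outside a countable set depending only on $v$.
\end{lemma}
\begin{proof}
Exclude the numbers $\inf_Bv$ and $\sup_Bv$, where $B$ runs over the balls with rational center and radius. For any other $\theta$, each of these balls satisfies one of
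\[\sup_Bv<\theta,\qquad\inf_Bv<\theta<\sup_Bv,\qquad\theta<\inf_Bv,\]
and it meets $\partial\{v>\theta\}$ exactly in the middle case. For large $j$ the same strict inequalities hold with $v_j$ in place of $v$. Given $\eps>0$, cover $\overline\Omega$, which contains all the boundaries involved, by finitely many such balls of diameter less than $\eps$. For large $j$ the sets $\partial\{v_j>\theta\}$ and $\partial\{v>\theta\}$ meet the same balls of this cover, so their Hausdorff distance is at most $\eps$.
\end{proof}

This also settles denoising of continuous data, treated in \cite[Sec.~5.2]{IglMer22}.

\begin{cor}
Let $f$ be continuous on $\R^d$ and zero outside $\Omega$, and let $f_\alpha$ be functions as in Proposition \ref{prop:point} that converge uniformly to $f$ as $\alpha\to0$. Let $u_{\alpha,n}$ be the result of denoising $f_\alpha+n$, with $\|n\|_{L^q}/\alpha\to0$. Then the conclusions of Theorem \ref{thm:inverse} hold with $f$ in place of $u^\dag$.
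\end{cor}
\begin{proof}
Apply Proposition \ref{prop:point} to $f_\alpha$ with $r=\alpha^{1/4s}$. Both $r$ and $\eta$ tend to zero and $f$ is uniformly continuous, so $u_{\alpha,n}\to f$ uniformly. This gives \eqref{eq:incl}, and Lemma \ref{lem:levels} applies.
\end{proof}

\end{document}
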